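\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}\def\TT{\mathbb{T}}
\def\Aa{\mathcal{A}}\def\Bb{\mathcal{B}}\def\Kk{\mathcal{K}}
\def\Ll{\mathcal{L}}\def\Vv{\mathcal{V}}
\def\br{\mathrm{br}}\def\cy{\mathrm{cy}}
\def\HH{\mathrm{HH}}\def\Map{\mathrm{Map}}
\def\Lt{\otimes^{\mathbb{L}}}

\begin{document}
\title{Braided Ptolemy-Thompson groups and loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the integral homology type of the braided Ptolemy-Thompson groups $T^\sharp$ and $T^*$ of Funar-Kapoudjian and, more generally, of all the groups $\br T_{n,m}$ of Genevois-Lonjou-Urech. Each has the homology of the Borel construction of an explicit mapping space with circle action.

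In particular, $T^\sharp$ and $T^*$ have Schur multiplier $\ZZ\oplus\ZZ/2$, and their commutator subgroups have the homology of $\Omega^2(S^3\langle3\rangle)\times S^3\times\Omega S^3$. The groups $\br T_{n,m}$ and $\br T_{n,n-1-m}$ have isomorphic cohomology rings.
\end{abstract}
\maketitle

\section*{Introduction}

What happens to the homology of Thompson's group $T$ when it is braided? Funar-Kapoudjian \cite{FK} constructed two finitely presented extensions $T^\sharp$ and $T^*$ of $T$ by the infinite braid group $B_\infty$. They are mapping class groups of an infinitely punctured planar surface, and they occur in quantum Teichm\"uller theory \cite{FS,Ki}. Genevois-Lonjou-Urech \cite{GLU1} placed them in a family of extensions
$$1\to B_\infty\to\br T_{n,m}\to T_{n,m}\to1$$
of the circular Higman-Thompson groups, and proved that these are of type $F_\infty$.

For $n=2$ the homology of both ends of the extension is classical. The group $B_\infty$ has the homology of a component of $\Omega^2S^2$ by Segal \cite{Se}. The group $T$ has the homology of $(\Ll S^3)_{h\TT}$ by Ghys-Sergiescu \cite{GhS}, where $\Ll$ denotes free loops and $(-)_{h\TT}$ the Borel construction for the circle group $\TT$.

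Less is known about the middle term. Its abelianisation was computed in \cite{FK} for $T^\sharp$ and $T^*$, and in \cite{GLU3} in general. Funar-Sergiescu \cite{FS} and Kim \cite{Ki} identified the central extensions of $T$ obtained by abelianising $B_\infty$, from which the rational homology of $T^*$ and $T^\sharp$ can be deduced. To our knowledge, the integral homology has remained open from degree two onwards. The closest complete result is due to Greenberg-Sergiescu \cite{GrS}. It concerns a different extension with kernel $B_\infty$, which was designed to be acyclic.

We solve the problem for the whole family. Let
$$X=(S^1\cup_{n-1}D^2)\vee S^3,$$
and let $q:X\to S^2=\CC\cup\{\infty\}$ collapse $S^1\vee S^3$ to $\infty$. The circle group acts by rotation on
$$Z=\{(u:D^2\to S^2,\ \gamma:S^1\to X)\ |\ u(z)=z\cdot q(\gamma(z))\text{ for }|z|=1\}.$$
Our main result, Theorem \ref{main}, states that \emph{$\br T_{n,m}$ has the integral homology of the Borel construction of one specified component of $Z$}. For $n=2$ the space $Z$ splits as a product, and we identify Quillen's plus construction of the classifying space. The first row of the following table is the theorem of Ghys-Sergiescu, and the others are Corollary \ref{ptolemy}. The subscript of $\Omega^2$ indicates the degree, and $S^3\langle3\rangle$ is the $3$-connected cover.

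\begin{center}\begin{tabular}{|c|c|c|c|}
\hline group & plus construction & $H_1$ & $H_2$\\
\hline $T$ & $(\Ll S^3)_{h\TT}$ & $0$ & $\ZZ\oplus\ZZ$\\
\hline $T^\sharp$ & $(\Omega^2_{-2}S^2\times\Ll S^3)_{h\TT}$ & $\ZZ/6$ & $\ZZ\oplus\ZZ/2$\\
\hline $T^*$ & $(\Omega^2_{-3}S^2\times\Ll S^3)_{h\TT}$ & $\ZZ/12$ & $\ZZ\oplus\ZZ/2$\\
\hline $[T^\sharp,T^\sharp]$, $[T^*,T^*]$ & $\Omega^2(S^3\langle3\rangle)\times S^3\times\Omega S^3$ & $0$ & $\ZZ\oplus\ZZ/2$\\
\hline\end{tabular}\end{center}\vspace{1ex}

The proof starts from the topological semigroup $A$ generated by a point $x$ and a path from $x$ to $x^n$, which Brown \cite{Br} studied for $n=2$. Group completion, which gives the homology of the groups $V_{n,m}$ in the work of Szymik-Wahl \cite{SW}, loses too much here: for $n=2$ the classifying space of $A$ is contractible. Instead we map $A$ to a Rees matrix semigroup, in which the homotopy idempotent $x^{n-1}$ can be replaced with a strict one. This map is a homology equivalence, and the local monoid at the idempotent is the loop space of $X$. The punctures are then treated by the configuration space method of \cite{Se}.

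Section 1 compares $A$ with the Rees matrix semigroup.

Section 2 defines the groups and describes their classifying spaces by means of arcs on the circle and vector fields on the disc.

Section 3 proves the main theorem and derives the explicit computations.

Appendix A verifies that the models of Section 2 are classifying spaces.

\section{Rees matrix semigroups}

This section contains the algebraic part of the argument. Spaces are compactly generated. A \emph{homology equivalence} is a map inducing an isomorphism in integral homology. A map is \emph{acyclic} if it does so for every local system on its target.

\subsection{Cyclic bar constructions}
For a topological semigroup $S$, let $S_1$ be the monoid obtained by adjoining a new isolated unit, and let $BS$ be the classifying space of $S_1$. The cyclic bar construction $B^\cy S_1$, with $k$-simplices $S_1^{k+1}$, is the disjoint union of a point and of the space $C(S)$ formed by the tuples other than $(1,\dots,1)$. We write $\ZZ[Y]$ for the free simplicial abelian group on the singular complex of $Y$.

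\begin{dfn}
Let $G$ be a well-pointed topological monoid, let $(L,0)$ and $(R,0)$ be pointed spaces, and let $P:R\times L\to G$ be a map equal to $1$ on $R\vee L$. The \emph{Rees matrix semigroup} $S$ is the space $L\times G\times R$ with product
$$(l,g,r)(l',g',r')=(l,\,gP(r,l')g',\,r').$$
\end{dfn}

The element $e=(0,1,0)$ is idempotent, and we identify $G$ with $eSe$. Put $\Bb=\ZZ[S_1]$, $I=\ZZ[S]$ and $\ZZ_0=\Bb/I$. The modules $\Bb e=\ZZ[L\times G]$ and $e\Bb=\ZZ[G\times R]$ are degreewise free over $\ZZ[G]$. For every left $\Bb$-module $V$ we have
\begin{equation}\label{ideal}
I\cong\Bb e\otimes_{\ZZ[G]}e\Bb,\qquad I\Lt_\Bb V\simeq\ZZ[L]\otimes eV,
\end{equation}
and there is a symmetric formula for right modules.

The \emph{trace} $\tau:C(S)\to B^\cy G$ is the following simplicial map. It leaves the entries $1$ of a tuple unchanged. It replaces an entry $(l,g,r)$ with $gP(r,l')$, where $l'$ is the first coordinate of the cyclically next entry different from $1$. The next lemma is a form of Morita invariance, cf. \cite{GGW} for Rees semigroups over groups.

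\begin{lma}\label{trace}
The trace is a homology equivalence.
\end{lma}

\begin{proof}
Passing to singular complexes and arguing degreewise, we may assume $G,L,R$ discrete. By (\ref{ideal}) we have $I\Lt_\Bb\ZZ_0\simeq0$. Thus $\HH_*(\Bb;\ZZ_0)=\mathrm{Tor}^\Bb_*(\ZZ_0,\ZZ_0)$ is $\ZZ$, concentrated in degree $0$. The long exact sequence of $I\to\Bb\to\ZZ_0$ then identifies $H_*(C(S))$ with $\HH_*(\Bb;I)$.

For a $\ZZ[G]$-bimodule $N$, inclusion of Hochschild chains gives a map
$$\HH_*(\ZZ[G];N)\to\HH_*(\Bb;\Bb e\otimes_{\ZZ[G]}N\otimes_{\ZZ[G]}e\Bb)$$
of homological functors. If $N$ is free of rank one, the coefficients on the right are the projective bimodule $\Bb e\otimes e\Bb$. Both sides are then $e\Bb e$ in degree $0$ and vanish otherwise. Hence the map is an isomorphism for all $N$. For $N=\ZZ[G]$ it is the map $H_*(B^\cy G)\to H_*(C(S))$, of which $\tau_*$ is a left inverse.
\end{proof}

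\subsection{The relation $x=x^n$}\label{data}
We fix $n\geq2$ and put $d=n-1$. The sphere $S^2=\CC\cup\{\infty\}$ is based at $\infty$. Let $M$ be obtained by attaching $D^2$ to $S^1$ along $z\mapsto z^d$, and let $X=M\vee S^3$. We take $q:X\to S^2$ to be $\infty$ on $S^1\vee S^3$ and a smooth map $z\mapsto\beta(|z|)z$ on the $2$-cell. Here $\beta:[0,1]\to[1,\infty]$ equals $1$ near $0$ and $\infty$ near $1$.

Let $\alpha$ be the standard loop in $S^1\subset M$. Choose a homotopy of based loops $h(s,t)$ from $h(-,0)=\alpha$ to $h(-,1)=\alpha^n$ as follows. The disc of radius $1/6$ at the centre of the square goes to the $2$-cell by
$$(s,t)\mapsto6\left((t-\tfrac12)+i(s-\tfrac12)\right),$$
and the remaining annulus goes to $S^1$. This is possible because both boundary loops of the annulus have degree $d$.

From now on, $G$ is the monoid of Moore loops of $X$, and $L=R=\RR/\ZZ$. We choose $P:R\times L\to G$ with values in the Moore loops of $S^3$, equal to $1$ near $R\vee L$, and representing on $R\wedge L=S^2$ a generator of $\pi_2\Omega S^3$. Let $S$ be the resulting Rees matrix semigroup. Let $h_t\in G$ be the loop $h(-,t)$, run through in a time which is positive, continuous in $t$, equal to $1$ near $t=0$ and equal to $n$ near $t=1$.

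Let $A$ be the topological semigroup generated by a path $(y_t)_{t\in[0,1]}$ subject to $y_1=y_0^n$, and put $x=y_0$. It is a cube complex with one cube for each non-empty word in $x$ and $y$. There is a homomorphism
$$f:A\to S,\qquad y_t\mapsto(t,h_t,t).$$

\begin{prp}\label{rees}
The homomorphism $f$ is a homology equivalence.
\end{prp}

\begin{proof}
Put $\Aa=\ZZ[A_1]$. Since $\pi_0A=\pi_0S=\ZZ/d$, the map $\Aa\to\Bb$ induces on $\pi_0$ the identity of the ring
$$H=\ZZ[x]/(x^n-x)=\ZZ_0\times\Lambda,\qquad\Lambda=\ZZ[\ZZ/d].$$
It suffices to show that $H\Lt_\Aa H\to H\Lt_\Bb H$ is an equivalence. Indeed, derived tensor product with $H$ preserves the lowest non-zero homology group of a bounded below module. Applied to the cone of $\Bb\Lt_\Aa H\to H$, this shows that the latter map is an equivalence. Hence so is its section $\Aa\Lt_\Aa H\to\Bb\Lt_\Aa H$. The same observation then shows that the cone of $\Aa\to\Bb$ is acyclic.

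We must therefore compare $U\Lt_\Aa V$ with $U\Lt_\Bb V$ for $U,V\in\{\ZZ_0,\Lambda\}$.

\emph{The case $U=\ZZ_0$.} Since $\ZZ_0=\Aa/\ZZ[A]=\Bb/I$, it is enough by (\ref{ideal}) to show that
$$\ZZ[A]\Lt_\Aa V\to\ZZ[L]\otimes eV$$
is an equivalence. As a right $A_1$-space, $A$ has one free $0$-cell $x$ and one free $1$-cell $y$, attached to $x$ and $x\cdot x^d$. The source is thus the two-term complex $x^d-1:V\to V$. For $V=\ZZ_0$ both sides are acyclic. For $V=\Lambda$ the source is the chain complex of $A\times_{A_1}\ZZ/d$. This is a disjoint union of $d$ circles, which $f$ maps homeomorphically onto $S\times_{S_1}\ZZ/d=L\times\ZZ/d$.

The case $V=\ZZ_0$ is symmetric. The computation also shows that the homology of each of $\ZZ_0\Lt_\Bb\Lambda$ and $\Lambda\Lt_\Bb\ZZ_0$ is $\ZZ^d$, concentrated in degree $2$.

\emph{The case $U=V=\Lambda$.} The two complexes compute the homology of $d$ copies of the canonical $\ZZ/d$-coverings of $BA$ and $BS$. We compare both with the universal covering of $M$.

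We have $e(l,1,0)=e=(0,1,r)e$, and multiplication by $e$ is a homotopy equivalence of $\Omega BS$. Hence the loops $l\mapsto(l,1,0)$ and $r\mapsto(0,1,r)$ become null-homotopic in $\Omega BS$. So does the map
$$(r,l)\mapsto(0,1,r)(l,1,0)=P(r,l).$$
For any space $Y$, the map $[R\wedge L,\Omega Y]\to[R\times L,\Omega Y]$ is injective. It follows that the map $\iota:X\simeq BG\to BS$ is null-homotopic on $S^3$.

Tensoring $I\to\Bb\to\ZZ_0$ with $\Lambda$ on both sides gives an exact triangle
$$\Lambda\Lt_{\ZZ[G]}\Lambda\overset{\iota_*}{\longrightarrow}\Lambda\Lt_\Bb\Lambda\longrightarrow(\Lambda\Lt_\Bb\ZZ_0)\Lt_\ZZ(\ZZ_0\Lt_\Bb\Lambda).$$
The homology of the third term is $\ZZ^{d^2}$, concentrated in degree $4$. The first term computes the homology of $d$ copies of the universal covering of $X$. In degrees at most $2$ this comes from $M$. In higher degrees it consists of a group $\ZZ^{d^2}$ in degree $3$, generated by the lifts of $S^3$.

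Since $\iota_*$ kills these lifts, the connecting map $\ZZ^{d^2}\to\ZZ^{d^2}$ is surjective, hence bijective. Thus $\iota|_M:M\to BS$ induces a homology equivalence on $\ZZ/d$-coverings.

Finally, $A_1$ is built from free monoid cells. Therefore $BA$ is equivalent to the complex with one loop $x$ and one $2$-cell joining $x$ to $x^n$, and the pair $(\alpha,h)$ defines a homotopy equivalence $BA\to M$. Its composite with $\iota$ agrees with $Bf$ on the loop. On the $2$-cell the two maps are given by the paths $(0,h_t,0)$ and $(t,h_t,t)$. These differ by translates of the two loops considered above, so they are homotopic relative to their endpoints in $\Omega BS$. Hence the composite is homotopic to $Bf$, which completes the last case.
\end{proof}

\begin{rmk}
The components of $A$ are classifying spaces of the Thompson group $F_n$, cf. \cite{St,Br}. Each component of $S$ has Poincar\'e series
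$$\frac{(1+t)^2}{1-(d-1)t-dt^2}=\frac{1+t}{1-dt},$$
in agreement with the known Betti numbers of $F_n$ \cite{St}. We shall not use this.
\end{rmk}

\section{Necklaces and fields}

We now pass from linear words to cyclic words. Throughout, $m\geq1$ is fixed.

\subsection{Polygons}\label{polygons}
A \emph{polygon of type $(a,j)$} is an oriented closed disc with $a\geq1$ disjoint parametrised boundary arcs, its \emph{sides}, and $j\geq0$ interior points, its \emph{punctures}. An \emph{isomorphism} of polygons is an isotopy class of orientation-preserving homeomorphisms taking parametrised sides to parametrised sides and punctures to punctures.

The \emph{tile} is a fixed polygon of type $(n+1,1)$ with a distinguished side. Gluing it along this side to a side of a polygon $Q$ changes the type from $(a,j)$ to $(a+d,j+1)$. By iteration, each finite $n$-ary forest $F$ rooted at the sides of $Q$ defines an \emph{expansion} $Q_F$. Isomorphisms extend canonically to expansions.

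An \emph{asymptotic isomorphism} from $Q$ to $Q'$ is an isomorphism $Q_F\to Q'_{F'}$, taken up to such extension. Asymptotic isomorphisms form a groupoid because any two expansions of $Q$ have a common expansion.

\begin{dfn}[\cite{FK,GLU1}]
The group $\br T_{n,m}$ is the group of asymptotic automorphisms of a polygon of type $(m,1)$. The same construction without any punctures defines $T_{n,m}$.
\end{dfn}

In other words, $\br T_{n,m}$ is the asymptotically rigid mapping class group of the union of all expansions. Forgetting punctures maps it onto $T_{n,m}$. The kernel $B_\infty$ is the union of the braid groups of the expansions.

We have $T^\sharp=\br T_{2,3}$. In the surface defining $T^*$, the punctures lie on the arcs between the tiles. Pushing each of them into the adjacent tile further from the centre shows that $T^*$ is the group of a polygon of type $(3,0)$. One expansion gives $T^*\cong\br T_{2,4}$.

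\subsection{Necklaces}

\begin{dfn}
A \emph{necklace} consists of $a\geq1$ arcs of the unit circle with disjoint interiors. Each arc is either \emph{resting}, with label $0$, or \emph{moving}, with a label in $[0,1]$. If $(t_i)_{i\in\ZZ/a}$ are the labels in counterclockwise order, then the arcs and the gaps following them have lengths proportional to those of the Moore loops $h_{t_i}$ and $P(t_i,t_{i+1})$.

The space $W$ is obtained from the space of necklaces by identifying a moving arc of label $0$ with a resting arc, and a moving arc of label $1$ with its subdivision into $n$ equal resting arcs. The subspace where $a\equiv m\pmod d$ is denoted $W_m$.
\end{dfn}

The two endpoints of an arc may coincide when $a=1$. The group $\TT$ acts on $W$ by rotation. Running through $h_{t_i}$ on the arcs and through $P(t_i,t_{i+1})$ on the gaps defines a $\TT$-equivariant map $\gamma:W\to\Ll X$. It takes $W_m$ to the component $\Ll_mX$ of the loop $\alpha^m$.

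\begin{prp}\label{loops}
The map $\gamma:W\to\Ll X$ is a homology equivalence.
\end{prp}

\begin{proof}
Consider a point $(g_0,\dots,g_k;s_0,\dots,s_k)$ of $B^\cy G$, where the $s_i$ are barycentric coordinates. Let $c_i$ be the length of $g_0\cdots g_i$. Reading the closed loop $g_0\cdots g_k$ from the position $\sum s_ic_i$ defines the standard weak equivalence $B^\cy G\to\Ll X$, cf. \cite{Go}. It compares the fibre sequences $G\to B^\cy G\to BG$ and $\Omega X\to\Ll X\to X$.

The same rule defines a map $\varphi:C(A)\to W$. A tuple $(a_0,\dots,a_k)$ determines a necklace up to rotation. We unroll it, let $c_i$ be the position after the arcs of $a_0\cdots a_i$ and their following gaps, and place $\sum s_ic_i$ at $1\in S^1$. The diagram
$$\xymatrix{C(A)\ar[r]^{C(f)}\ar[d]_\varphi&C(S)\ar[r]^\tau&B^\cy G\ar[d]^\simeq\\W\ar[rr]^\gamma&&\Ll X}$$
commutes. The upper maps are homology equivalences by Proposition \ref{rees}, the K\"unneth formula and Lemma \ref{trace}. It remains to treat $\varphi$.

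Filter both spaces by the number $k$ of labels in $(0,1)$. Let $w$ be a cyclic word in $x,y$ of length $a$ with $k$ letters $y$. It contributes to $W$ a piece $[0,1]^k\times S^1$, divided by the free action of the rotational symmetries of $w$ and attached over the boundary of the cube.

The contribution to $C(A)$ has the same form, with $S^1$ replaced by $D_a/a\ZZ$. Here $D_a$ is the simplicial complex whose simplices are the subsets of $\ZZ$ of diameter at most $a$; its vertices are the cuts of the unrolled word. This complex is contractible, since its restriction to any finite interval collapses to a point by repeated removal of the least vertex.

Over each point of the cube, $\varphi$ lifts to a translation-equivariant map $D_a\to\RR$. Thus $\varphi$ is a homotopy equivalence on each piece and on its boundary. By the gluing lemma it is a weak equivalence.
\end{proof}

\subsection{Fields}
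A \emph{field} supported in a bounded open set $U\subset\CC$ is a smooth map $u:\CC\to S^2$, equal to $\infty$ outside $U$, whose derivative at every zero has positive definite symmetric part. It has finitely many zeros. Fields carry the $C^\infty$-topology, and $\lambda\in\TT$ acts by $(\lambda u)(z)=\lambda u(\lambda^{-1}z)$.

For small $\varepsilon$, a finite subset of $U$ has a \emph{standard field} $u_\varepsilon$. It equals $q((z-p)/\varepsilon)$ on the $\varepsilon$-disc around each point $p$ of the subset, and $\infty$ elsewhere.

\begin{lma}\label{fields}
Taking a field to its set of zeros is a weak equivalence onto the space of finite configurations in $U$. This remains true if $U$ varies in an open family.
\end{lma}

\begin{proof}
Every compact family of configurations has a standard lift. It suffices to deform any compact family of fields into standard ones without moving the zeros.

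On uniformly small punctured discs around the zeros $p$, the value $u(z)$ is finite and has positive scalar product with $z-p$. Convex interpolation with a cut-off function therefore deforms $u$, without creating zeros, until it agrees with $u_\varepsilon$ near each $p$. We then interpolate linearly between $1/u$ and $1/u_\varepsilon$. This creates no zeros either, and it preserves the support condition.
\end{proof}

The \emph{box} of a moving arc is the set of $\rho e^{i\theta}$ with $\frac12\leq\rho\leq1$ and $e^{i\theta}$ in the middle third of the arc. Let $s\in[0,1]$ be the affine coordinate of $\theta$ on the whole arc. On the box we put
\begin{equation}\label{enter}
v_t(\rho e^{i\theta})=e^{i\theta}\cdot q\bigl(h(s,\,t-2(1-\rho))\bigr),
\end{equation}
with value $\infty$ if the second argument of $h$ is negative. Then $v_0=\infty$, while $v_1$ is a field supported in the interior of the box. It has a single zero, where its derivative is a positive diagonal matrix in the polar frame. As $t$ grows, one zero thus enters the disc through the arc.

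\begin{dfn}
A \emph{braided necklace} is a necklace with $a$ arcs together with a field with $j$ zeros, where $a-dj=m-d$. The field is supported in the open unit disc minus the boxes of the moving arcs.

The space $W_m^\br$ is obtained from the space of braided necklaces by the identifications defining $W$. At label $0$ the field is unchanged, and at label $1$ the field $v_1$ is inserted in the box.
\end{dfn}

\begin{prp}\label{models}
The spaces $(W_m^\br)_{h\TT}$ and $(W_m)_{h\TT}$ are classifying spaces of $\br T_{n,m}$ and $T_{n,m}$. Forgetting the field induces the projection $\br T_{n,m}\to T_{n,m}$. The fibre over a necklace without moving arcs, if non-empty, corresponds to the braid group of the associated polygon.
\end{prp}

\begin{proof}See Appendix \ref{app}.\end{proof}

\section{Homology of the braided groups}

We map $W_m^\br$ to the space $Z$ of the introduction and compare fibres. The explicit computations then take place in $Z$.

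\subsection{The comparison map}
The space $Z$ is the pullback of the restriction fibration $\Map(D^2,S^2)\to\Ll S^2$ along
$$\hat q:\Ll X\to\Ll S^2,\qquad\hat q(\gamma)(z)=z\cdot q(\gamma(z)).$$
An element $\lambda\in\TT$ takes $(u,\gamma)$ to $(\lambda u(\lambda^{-1}-),\gamma(\lambda^{-1}-))$.

For $a,j\in\ZZ$, let $Z(a,j)$ be the component containing the pairs in which $\gamma$ is a loop of degree $a$ in $S^1\subset X$ and $u:(D^2,S^1)\to(S^2,\infty)$ has degree $j$. Such a loop can be chosen to contain a copy of $\alpha$. Deforming this copy by $h$ and using (\ref{enter}) shows that
\begin{equation}\label{shift}
Z(a,j)=Z(a+d,j+1).
\end{equation}

\begin{lma}\label{monodromy}
The fibration $Z(m,1)\to\Ll_mX$ has trivial monodromy up to homotopy. Its fibre is equivalent to one component of $\Omega^2S^2$.
\end{lma}

\begin{proof}
The group $\pi_1\Ll S^2\cong\ZZ$ is detected by the degree of the adjoint map on a torus. Since $H^2(X;\ZZ)$ is finite, every map of a torus which factors through $q$ has degree zero. Multiplication by $z$ is a homeomorphism of $\Ll S^2$, so $\hat q$ is trivial on fundamental groups. Hence $Z\to\Ll X$ has trivial monodromy, in particular on the set of components of its fibre.
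\end{proof}

\begin{thm}\label{main}
For all $n\geq2$ and $m\geq1$ there is a homotopy commutative square
$$\xymatrix{B(\br T_{n,m})\ar[r]\ar[d]&Z(m,1)_{h\TT}\ar[d]\\BT_{n,m}\ar[r]&(\Ll_mX)_{h\TT}}$$
whose horizontal maps are homology equivalences. For $n=2$ they are acyclic.
\end{thm}

\begin{proof}
Given a braided necklace, let $\gamma$ be the loop of its underlying necklace. Let $u$ be $v_t$ on the box of each moving arc of label $t$, and the given field elsewhere. By (\ref{enter}) the pair $(u,\gamma)$ lies in $Z$. This assignment respects the identifications at labels $0$ and $1$, and it commutes with rotations. By (\ref{shift}) it defines an equivariant map $W_m^\br\to Z(m,1)$ over $W_m\to\Ll_mX$.

Taking Borel constructions and using Proposition \ref{models} gives the square. Its lower map is a homology equivalence by Proposition \ref{loops}.

To compute the map on vertical homotopy fibres, choose a sequence of necklaces without moving arcs as follows. Each is obtained from the preceding one by letting one label run from $0$ to $1$, and every arc is eventually subdivided. Over the necklace with $m+d(j-1)$ arcs, the map of actual fibres is the inclusion of the space of fields with $j$ zeros into $\Omega_j^2S^2$. By Lemma \ref{fields} this is Segal's map $BB_j\to\Omega_j^2S^2$, defined by standard fields. Passing to the next necklace adds one zero near the boundary.

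By Proposition \ref{models}, these groups $B_j$ exhaust the fundamental group of the left homotopy fibre $BB_\infty$. In the limit, Segal's maps give an acyclic map $BB_\infty\to\Omega_0^2S^2$; see \cite{Se}, and \cite{RW} for local coefficients. Hence the map on homotopy fibres is acyclic.

It follows that $B(\br T_{n,m})$ maps acyclically to the homotopy pullback of the square. The projection from this pullback to $Z(m,1)_{h\TT}$ is a homology equivalence, by Lemma \ref{monodromy} and the Serre spectral sequence.

If $n=2$, then $M$ is contractible and $(\Ll X)_{h\TT}\simeq(\Ll S^3)_{h\TT}$ is simply connected. The lower map is therefore acyclic. So is its pullback, and hence the upper map.
\end{proof}

\begin{rmk}
For $n=2$ the lower map recovers the homology computation of \cite{GhS}. The proof there uses classifying spaces of pseudogroups, which Greenberg \cite{Gr} describes for general groups of piecewise linear homeomorphisms.
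\end{rmk}

\subsection{Duality}
The groups $\br T_{n,m}$ and $\br T_{n,n-1-m}$ are known to have the same abelianisation \cite{GLU3}. This coincidence persists in all degrees. We make no claim as to whether the groups themselves are isomorphic.

\begin{prp}\label{duality}
The $\TT$-spaces $Z(a,j)$ and $Z(-a,1-j)$ are connected by equivariant weak equivalences. In particular, for $1\leq m\leq n-2$, the groups $\br T_{n,m}$ and $\br T_{n,n-1-m}$ have isomorphic integral homology groups and cohomology rings.
\end{prp}

\begin{proof}
Write $Z[q']$ for the space defined like $Z$ from an arbitrary map $q':X\to S^2$. A homotopy of $q'$ induces an equivariant homotopy of the map $\Ll X\to\Ll S^2$. It therefore gives a zigzag of equivariant weak equivalences between the pullbacks.

The reflection $\sigma(w)=1/\bar w$ commutes with rotations, so $u\mapsto\sigma u$ identifies $Z[q]$ with $Z[\sigma q]$. Let $\kappa:X\to X$ be complex conjugation on $M$ and the identity on $S^3$. Then $\sigma q=1/(q\kappa)$. The map $w\mapsto1/w$ is joined to the identity by rotations fixing $\pm1$. We obtain
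$$Z[q]\cong Z[\sigma q]\simeq Z[q\kappa]\cong Z[q].$$

On a pair defining $Z(a,j)$, the first step changes the degree of $u$ to $-j$ and its boundary value to $0$. The second step adds a collar on which the value runs radially from $0$ to $\infty$, and this contributes degree $1$. The last step reverses the degree of $\gamma$. We thus arrive in $Z(-a,1-j)$.

For the second assertion use Theorem \ref{main} and $Z(-m,0)=Z(d-m,1)$.
\end{proof}

\subsection{Explicit computations}
Let $Y$ be $S^2$, or its rationalisation with the induced $\TT$-action. For $k\in\pi_2Y$, translation identifies $\pi_1\Omega_k^2Y$ with $\pi_3Y$. Let $\eta$ be the Hopf class.

\begin{lma}\label{orbit}
The orbits of the conjugation action of $\,\TT$ on $\Omega_k^2Y$ represent $\pm k(k-1)\eta$.
\end{lma}

\begin{proof}
The class of the orbit of $u$ is the sum of two classes, obtained by rotating the source and the target respectively. The $J$-homomorphism $\pi_1SO(2)\to\pi_3S^2$ is bijective, so the first class is $\pm u_*\eta=\pm k^2\eta$. The second is additive in $k$, because rotations of the target act by loop maps. For $k=1$ the sum vanishes, because the identity of $S^2$ is a fixed point.
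\end{proof}

\begin{cor}\label{ptolemy}
Let $\Gamma=\br T_{2,m}$ with $m\geq2$, so that $m=3$ gives $T^\sharp$ and $m=4$ gives $T^*$.
\begin{itemize}
\item[(i)] There is an acyclic map $B\Gamma\to(\Omega^2_{1-m}S^2\times\Ll S^3)_{h\TT}$.
\item[(ii)] The subgroup $[\Gamma,\Gamma]$ is perfect, with quotient $\ZZ/m(m-1)$, and
$$B[\Gamma,\Gamma]^+\simeq\Omega^2(S^3\langle3\rangle)\times S^3\times\Omega S^3.$$
\item[(iii)] $H_2(\Gamma;\ZZ)\cong\ZZ\oplus\ZZ/2$.
\end{itemize}
\end{cor}

\begin{proof}
(i) The inclusion $S^3\subset X$ is a homotopy equivalence, and $q$ is constant on $S^3$. Hence the equivariant inclusion $\Omega^2S^2\times\Ll S^3\subset Z$ is a weak equivalence. Moreover $Z(m,1)=Z(0,1-m)$ by (\ref{shift}).

(ii) Put $E=\Omega^2_{1-m}S^2\times\Ll S^3$. By Lemma \ref{orbit}, the map $\pi_1\TT\to\pi_1E=\ZZ$ is injective with cokernel $\ZZ/m(m-1)$. This cokernel is $\pi_1E_{h\TT}$. By injectivity, $E\to E_{h\TT}$ induces an equivalence of universal coverings.

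Pulling back (i) thus gives an acyclic map from $B[\Gamma,\Gamma]$ to the universal covering of $E$. This covering is the stated product, since $\Omega_0^2S^2\simeq\Omega^2S^3$ and $\Ll S^3\cong S^3\times\Omega S^3$.

(iii) By Proposition \ref{duality} we may replace $E$ with $\Omega^2_mS^2\times\Ll S^3$. We have $H_2(E)=\ZZ/2\oplus\ZZ$. In the Serre spectral sequence over $B\TT$, the differential $E^2_{2,0}\to E^2_{0,1}$ is injective by Lemma \ref{orbit}. Hence $H_2(E_{h\TT})$ is the cokernel of the map $H_1(E)\to H_2(E)$ which sweeps a class along the action.

A generator of $H_1(E)$ comes from the Artin generator $\sigma_1\in B_m$, through the equivariant inclusion of the space of fields with $m$ zeros. It is swept to the class of the commuting pair formed by the full twist and $\sigma_1$. The group $H_2(\Omega^2_mS^2)=H_2(B_\infty)=\ZZ/2$ maps isomorphically to the Schur multiplier of the infinite symmetric group, both being generated by the commuting pair $\sigma_1,\sigma_3$. Since the full twist is a pure braid, the swept class vanishes.
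\end{proof}

\begin{cor}
For $m\neq n-1$ we have $H_*(\br T_{n,m};\QQ)\cong H_*(\Ll_mX;\QQ)$. For $m=n-1$ we have $H_*(\br T_{n,m};\QQ)\cong H_*(T_{n,m}\times\ZZ;\QQ)$.
\end{cor}

\begin{proof}
By Lemma \ref{monodromy}, the fibre of $Z(m,1)_{h\TT}\to(\Ll_mX)_{h\TT}$ is rationally a circle, and the monodromy is trivial. There is thus a rational Gysin sequence. To compute its Euler class we may replace $S^2$ with its rationalisation $Y$.

The map $X\to Y$ factors through the rationally acyclic space $M$, so it has a based null-homotopy. This identifies our fibration with the pullback of $(\Omega_k^2Y)_{h\TT}\to B\TT$ for some $k\in\QQ$. On $Z(a,j)$ we have $k=j+ca$, where $c\in\pi_2Y$ is the class swept out by $\alpha$ under the null-homotopy. By (\ref{shift}), $c=-1/d$, so that $k=1-m/d$ in our case.

By Lemma \ref{orbit}, the Euler class is $\pm m(m-d)/d^2$ times that of the circle bundle $\Ll_mX\to(\Ll_mX)_{h\TT}$. If $m\neq d$, the two Gysin sequences give isomorphic homology. If $m=d$, the Euler class vanishes. Theorem \ref{main} now yields both assertions.
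\end{proof}

\appendix
\section{Necklaces as classifying spaces}\label{app}

We use the cube complex of marked polygons of \cite{GLU1}, which is modelled on Stein's complex \cite{St}. As we allow a slightly different set of polygons, we include the standard proof of contractibility. We treat $\Gamma=\br T_{n,m}$; omitting punctures and fields gives the case of $T_{n,m}$.

\subsection{Marked polygons}
A \emph{marking} of a polygon is an asymptotic isomorphism to the fixed polygon of type $(m,1)$. A polygon of type $(a,j)$ admits markings exactly when $a-dj=m-d$, and they then form a $\Gamma$-torsor. Marked polygons have no non-trivial automorphisms, since the maps $B_j\to B_{j+1}$ are injective.

Let $\Vv$ be the set of isomorphism classes of marked polygons, ordered by expansion. A marked polygon with $k$ chosen sides spans a $k$-cube, whose vertices are obtained by gluing tiles to a subset of these sides. These cubes form a complex $\Kk$.

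\begin{lma}\label{stein}
The complex $\Kk$ is contractible.
\end{lma}

\begin{proof}
By the definition of asymptotic isomorphisms, any two elements of $\Vv$ have a common upper bound. Hence the nerve of $\Vv$ is contractible.

For $Q\in\Vv$, the map $F\mapsto Q_F$ identifies the lattice of finite forests with $\Vv_{\geq Q}$. Indeed, $F$ is recovered from the partition of the ends of the infinite forest defined by the sides of $Q_F$. Call $F$ elementary if its trees have height at most one. The chains contained in intervals $[Q,Q_F]$ with $F$ elementary triangulate $\Kk$.

If $F$ is not elementary, let $F_0$ be its largest elementary subforest. The inequalities $F'\supseteq F'\cap F_0\subseteq F_0$ contract the open interval $(Q,Q_F)$. Now adjoin the non-elementary intervals to $\Kk$ in order of increasing size of $F$. Each step attaches contractible complexes along suspensions of contractible open intervals. Thus the inclusion of $\Kk$ into the nerve of $\Vv$ is a homotopy equivalence.
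\end{proof}

\subsection{Proof of Proposition \ref{models}}
A braided necklace has an associated polygon. Its disc is the unit disc with the boxes cut away, and its punctures are the zeros of the field. A resting arc contributes its middle third as a side. A moving arc contributes the curve along which its box was cut off.

Consider the two identifications defining $W_m^\br$. At label $0$ the box is filled in without a puncture, and retracting the box identifies the two polygons. At label $1$ the box is filled in with one puncture, and the side is replaced with $n$ sides. After sliding these along the arc into the boundary of the box, the new polygon is the expansion of the old one by a tile. Both identifications are canonical up to isotopy. Those belonging to different arcs commute, since they can be supported in disjoint regions.

The markings of the associated polygons therefore form a principal $\Gamma$-covering $\widetilde W\to W_m^\br$. Transporting markings along rotations lifts the action of $\TT$ to an action on $\widetilde W$ commuting with $\Gamma$. We must show that $\widetilde W_{h\TT}$ is weakly contractible.

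The space $\widetilde W$ is assembled from pieces indexed by the cubes of $\Kk$, the chosen sides being those of the moving arcs. The pieces are attached according to the face relations of $\Kk$. By the choices in Section \ref{data}, the lengths of arcs and gaps are independent of a label as long as it is close to $0$ or to $1$. Hence the boundary inclusions of the pieces are cofibrations.

Fix a $k$-cube, given by a marked polygon $Q$ with $j$ punctures and $k$ chosen sides. Its piece consists of the braided necklaces equipped with an isomorphism from their polygon to $Q$ which matches the moving arcs with the chosen sides.

We use up the action of $\TT$ by fixing the initial point of the arc corresponding to one given side of $Q$. By Lemma \ref{fields} we may then replace fields with their zeros. What remains is a bundle over $[0,1]^k$. Its fibre consists of the configurations of $j$ points in a disc, equipped with an isotopy class of homeomorphisms to $Q$ prescribed on the sides. This is the universal covering of the configuration space of the disc, which is contractible.

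Thus each piece has weakly contractible Borel construction, compatibly with its projection to the cube. The gluing lemma gives $\widetilde W_{h\TT}\simeq\Kk$, and Lemma \ref{stein} shows that $(W_m^\br)_{h\TT}\simeq B\Gamma$.

The construction commutes with forgetting punctures. A loop in the fibre over a necklace without moving arcs acts on markings by the braid which its zeros describe. This proves the remaining two assertions.\qed

\end{document}
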